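\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nid}{\noindent}

\begin{document}

\title{Root Strings and the Fusion Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Douglas's theorem that the fusion ideal of a simple, simply connected Lie group has a bounded number of generators as the level varies. The proof produces one explicit generator for each positive long root. We work out the three generators for $G_2$ as an example.
\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Background and overview}

The primary fields of a rational conformal field theory span a ring, whose structure constants are dimensions of spaces of conformal blocks. For the theory attached to a compact, simple, simply connected Lie group $G$ and a level $k$, this is the fusion ring $F_k[G]$ of positive energy representations of the loop group. It is the quotient of the representation ring $R[G]$ by an ideal $I_k$, called the fusion ideal. The generating sets for $I_k$ that come from leading term arguments grow with $k$~\cite{bouwridout, andersenstroppel}, whereas Gepner's conjecture~\cite{gepner} predicts that $n$ generators suffice, for $n$ the rank of $G$.

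Douglas~\cite{douglas-sfi} proved that the number of generators can be bounded independently of $k$. His argument passes through the Freed--Hopkins--Teleman theorem~\cite{fht} and a spectral sequence in twisted equivariant $K$-homology. These resolve $F_k[G]$ by modules of twisted representations of centralizers in $G$, and the modules are shown to be free over $R[G]$ by means of Pittie's theorem~\cite{pittie} and the Quillen--Suslin theorem.

In this note we obtain his theorem, with a smaller bound, from one observation. Put $m=k+h^\vee$, where $h^\vee$ is the dual Coxeter number. The sum of the Weyl characters along $m$ consecutive weights in the direction of a long root vanishes in the fusion ring. An induction on the length of a weight shows that these sums span $I_k$. A second induction on length slides each string of weights to a standard position that depends only on its direction. Beyond elementary facts about root systems, we use only the Weyl character formula and the Kac--Walton description of the map $R[G]\to F_k[G]$.

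\subsubsection*{Results and organization}

The main argument occupies section~\ref{sec-computing}. It yields the following presentation, in which $\chi(\mu)$ is the Weyl character with highest weight $\mu-\rho$, extended antisymmetrically to all weights $\mu$.

\begin{theorem}\label{thm-presentation}
For every level $k\ge0$, the fusion ideal $I_k$ is generated by the elements
\[
\chi\big(c_\beta-\tfrac{m-1}{2}\beta\big)+\chi\big(c_\beta-\tfrac{m-3}{2}\beta\big)+\cdots+\chi\big(c_\beta+\tfrac{m-1}{2}\beta\big),
\]
one for each positive long root $\beta$. The midpoint $c_\beta$, given in~\eqref{eq-midpoint}, is a combination of fundamental weights with coefficients in $\{0,\frac12,1\}$, and depends on $k$ only through its parity.
\end{theorem}

In section~\ref{sec-g2} we write out these generators for $G_2$ and recover the presentation in~\cite[Theorem~1.1]{douglas-sfi}, with its last relation removed. In section~\ref{sec-finiteness}, which does not depend on that example, we count the generators. The result contains Douglas's finiteness theorem~\cite[Theorem~1.3]{douglas-sfi}.

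\begin{theorem}\label{thm-main}
Let $G$ be compact, simple, and simply connected, with $N_G$ positive long roots. At every level the fusion ideal of $G$ is generated by $N_G$ elements, and
\[
N_G<\sum_{i=1}^n \frac{|W|}{|W_i|}.
\]
Here $W$ is the Weyl group of $G$, and $W_i$ is the Weyl group of the centralizer of the edge of the Weyl chamber through the $i$-th fundamental weight.
\end{theorem}

The closest earlier work is Douglas's sequel~\cite{douglas-frl}. It shows that the kernel of a single twisted induction map controls $I_k$, and then computes this kernel type by type using affine Steinberg bases. The resulting lists are shorter than ours for most types, though for $F_4$ they have $22$ or $23$ entries against our $12$. The induction in our Proposition~\ref{prop-span} is the one used for Main Lemma~2.3 of that paper; summing over strings lets us do without both the induction map and its kernel. Our Proposition~\ref{prop-reduce} is a variant of the spanning half of Steinberg's basis theorem~\cite{steinberg} (see also~\cite{ananyevskiy}), and we prove it directly by the classical device of multiplying by an orbit sum~\cite[Ch.~VI, \S3]{bourbaki}. Sums along root strings are familiar from Demazure operators~\cite{demazure}, and the underlying fraction $(e^{m\beta}-1)/(e^\beta-1)$ is modelled on those in the description of the $K$-homology of the affine Grassmannian by Bezrukavnikov, Finkelberg, and Mirkovi\'c~\cite{bfm}.

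\section{Computing the fusion ideal}\label{sec-computing}

We first fix notation and recall how Weyl characters map to the fusion ring. We then show that string sums span the fusion ideal as an abelian group, and finally that one string in each direction generates it as an ideal.

\subsection{Recollections on characters and fusion}

Fix $G$ and a level $k\ge0$, and write
\begin{align*}
P\subset\ft^* &= \text{weight lattice}\\
\alpha_i,\ \lambda_i &= \text{simple roots and fundamental weights, } 1\le i\le n\\
\rho &= \lambda_1+\cdots+\lambda_n\\
\theta &= \text{highest root}\\
s_\beta\in W &= \text{reflection in the root }\beta\\
\ip{\,}{\,} &= W\text{-invariant inner product with }\ip{\theta}{\theta}=2\\
m &= k+h^\vee=k+\ip{\rho}{\theta}+1.
\end{align*}
The \emph{coordinates} $x_i$ of $x\in\ft^*$ are defined by $x=\sum x_i\lambda_i$. We call $x$ dominant if all $x_i\ge0$, and strictly dominant if all $x_i>0$. The long roots are the elements of $W\theta$, so in the simply laced case all roots are long. For a long root $\beta$ we have $s_\beta x=x-\ip{x}{\beta}\beta$ and $\ip{P}{\beta}\subset\ZZ$. The coordinates of $\beta$ are Cartan integers, so $|\beta_i|\le3$.

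Identify $R[G]$ with $\ZZ[P]^W$, and for $\mu\in P$ put
\[
\chi(\mu)=\frac{\sum_{w\in W}\det(w)\,e^{w\mu}}{\sum_{w\in W}\det(w)\,e^{w\rho}}\in R[G].
\]
By the Weyl character formula, the $\chi(\mu)$ with $\mu$ strictly dominant are the irreducible characters. Directly from the definition,
\begin{equation}\label{eq-weyl}
\chi(w\mu)=\det(w)\,\chi(\mu),\qquad f\cdot\chi(\mu)=\sum_\nu f_\nu\,\chi(\mu+\nu)
\end{equation}
for $w\in W$ and $f=\sum f_\nu e^\nu\in R[G]$. In particular $\chi(\mu)=0$ if a coordinate of $\mu$ is zero.

Call a weight $\mu$ an \emph{alcove weight} if it is strictly dominant and $\ip{\mu}{\theta}<m$. We use the standard description of the fusion ring as a quotient of $R[G]$.

\begin{theorem}[Kac--Walton formula~\cite{kac, walton, faltings, teleman}]\label{thm-kw}
There is a ring homomorphism $\pi\colon R[G]\to F_k[G]$ with the following properties.
\begin{enumerate}
\item[(a)] The elements $\pi\chi(\mu)$, for $\mu$ an alcove weight, form a $\ZZ$-basis of $F_k[G]$.
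\item[(b)] $\pi\chi(\mu+m\beta)=\pi\chi(\mu)$ for every weight $\mu$ and long root $\beta$.
\end{enumerate}
\end{theorem}

\nid The fusion ideal is $I_k=\ker\pi$. In the usual formulation, for which see~\cite[\S3]{boysalkumar}, $\pi\chi(\mu)$ transforms by the sign character of the affine Weyl group generated by $W$ and the translations by $m\beta$. Property (b) is the case of a translation.

\subsection{Root strings}

Let $J=\{-\frac{m-1}{2},-\frac{m-3}{2},\ldots,\frac{m-1}{2}\}$, a set with $m$ elements. A \emph{string} is a pair $(c,\beta)$, with $c\in\ft^*$ and $\beta$ a long root, such that $c+j\beta\in P$ for $j\in J$. Its \emph{sum} is
\[
S(c,\beta)=\sum_{j\in J}\chi(c+j\beta).
\]
For any string we have $2c\in P$, and $\ip{c}{\beta}=\ip{c+j\beta}{\beta}-2j$ is an integer. From~\eqref{eq-weyl} and $J=-J$ we get three rules:
\begin{align}
S(wc,w\beta)&=\det(w)\,S(c,\beta),\label{eq-turn}\\
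S(c,-\beta)&=S(c,\beta),\label{eq-reverse}\\
f\cdot S(c,\beta)&=\textstyle\sum_\nu f_\nu\,S(c+\nu,\beta).\label{eq-slide}
\end{align}

\begin{prop}\label{prop-span}
The string sums span $I_k$ over $\ZZ$.
\end{prop}

\begin{proof}
By (b), the element $\pi\chi(c+j\beta)$ depends only on the class of $j$ in $(\frac{m-1}{2}+\ZZ)/m\ZZ$, and $J$ contains each class once. The reflection $s_\beta$ replaces $j$ by $-j-\ip{c}{\beta}$. It therefore permutes the classes, while changing the sign of each character. Thus $\pi S(c,\beta)=-\pi S(c,\beta)$. As $F_k[G]$ is torsion free, $S(c,\beta)\in I_k$.

Let $I\subset I_k$ be the span of the string sums, and let $B$ be the span of the $\chi(\mu)$ for alcove weights $\mu$. We show that $\chi(\mu)\in I+B$ for all $\mu\in P$, by induction on $|\mu|$. By~\eqref{eq-weyl} we may assume that $\mu$ is strictly dominant. If $\ip{\mu}{\theta}<m$, then $\chi(\mu)\in B$. Otherwise, consider the string sum
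\[
\chi(\mu)+\chi(\mu-\theta)+\cdots+\chi\big(\mu-(m-1)\theta\big)\in I.
\]
For $0<t<m$ we have $|\mu-t\theta|^2=|\mu|^2-2t(\ip{\mu}{\theta}-t)<|\mu|^2$. So every term after the first lies in $I+B$, and hence the first does too. Therefore $R[G]=I+B$. Since $\pi$ is injective on $B$ by (a), it follows that $I=I_k$.
\end{proof}

\subsection{A presentation of the fusion ring}

For a long root $\beta$, define $c_\beta$ by its coordinates:
\begin{equation}\label{eq-midpoint}
(c_\beta)_i=\begin{cases}
\frac12 & \text{if $(m-1)\beta_i$ is odd,}\\
1 & \text{if $(m-1)\beta_i$ is even and $\beta_i\ge0$,}\\
0 & \text{if $(m-1)\beta_i$ is even and $\beta_i<0$.}
\end{cases}
\end{equation}
Fix an irrational number $\eps$ with $0<\eps<\frac16$. The definition is arranged so that $(c_\beta,\beta)$ is a string and all coordinates of $c_\beta-\eps\beta$ lie in $(0,1]$.

\begin{prop}\label{prop-reduce}
Every string sum lies in the ideal generated by the $S(c_\beta,\beta)$, for $\beta$ a positive long root.
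\end{prop}

\begin{proof}
Given a string $(c,\beta)$, put $x=c-\eps\beta$ and call $|x|$ the \emph{size} of the string. Only finitely many strings have size below a given bound, so we may induct on size. The Weyl group preserves size, so by~\eqref{eq-turn} we may assume that $x$ is dominant.

\emph{Case 1: some $x_i$ is zero.} Then $c_i=\eps\beta_i$, and irrationality forces $c_i=\beta_i=0$. Every term of $S(c,\beta)$ vanishes.

\emph{Case 2: $x$ is strictly dominant and $\beta$ is negative.} The integer $\ip{c}{\beta}=\ip{x}{\beta}+2\eps$ is less than $1$. If it is zero, then $s_\beta$ fixes $c$, and~\eqref{eq-turn} and~\eqref{eq-reverse} give $S(c,\beta)=-S(c,\beta)$, so the sum vanishes. If it is negative, then $|c+\eps\beta|<|c-\eps\beta|$, so $(c,-\beta)$ is a smaller string with the same sum.

\emph{Case 3: $x$ is strictly dominant and $\beta$ is positive.} Put $y=c_\beta-\eps\beta$ and $\lambda=c-c_\beta=x-y$. Then $\lambda$ is a weight whose coordinates exceed $-1$, so it is dominant. By~\eqref{eq-slide},
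\[
\Big(\sum_{\nu\in W\lambda}e^\nu\Big)\cdot S(c_\beta,\beta)=S(c,\beta)+\sum_{\nu\in W\lambda,\ \nu\ne\lambda}S(c_\beta+\nu,\beta).
\]
For each $\nu$ in the last sum, $|\nu|=|\lambda|$ and $\lambda-\nu$ is a nonempty sum of positive roots. Since $y$ is strictly dominant,
\[
|x|^2-|y+\nu|^2=2\ip{y}{\lambda-\nu}>0.
\]
So the strings $(c_\beta+\nu,\beta)$ are smaller than $(c,\beta)$. Their sums lie in the ideal by induction, and hence so does $S(c,\beta)$.
\end{proof}

Propositions~\ref{prop-span} and~\ref{prop-reduce} together prove Theorem~\ref{thm-presentation}.

\section{The fusion ring of $G_2$}\label{sec-g2}

Most terms of the generators cancel, as the case of $G_2$ shows. Write weights in coordinates $(a,b)$, with the short fundamental weight first, and let $[a,b]=\chi(a+1,b+1)$ be the irreducible character with highest weight $(a,b)$.

\begin{theorem}\label{thm-g2}
For $k>0$, the fusion ideal of $G_2$ is
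\[
I_k=\begin{cases}
\big(\,[1,\ell],\ \ [0,\ell]+[0,\ell+1],\ \ [1,\ell-1]+[1,\ell+1]\,\big) & \text{if } k=2\ell,\\[2pt]
\big(\,[0,\ell],\ \ [1,\ell-1]+[1,\ell],\ \ [0,\ell-1]+[0,\ell+1]\,\big) & \text{if } k=2\ell-1.
\end{cases}
\]
\end{theorem}

\begin{proof}
Suppose that $(c,\theta)$ is a string with $r=\ip{c}{\theta}$ between $1$ and $m$. The reflection $s_\theta$ permutes the lowest $m-r$ weights of the string, so their contributions cancel and
\begin{equation}\label{eq-cancel}
S(c,\theta)=\sum_{t=0}^{r-1}\chi\big(c+(\tfrac{m-1}{2}-t)\theta\big).
\end{equation}
For $G_2$ we have $m=k+4$, $\theta=(0,1)$, and $\ip{(a,b)}{\theta}=a+2b$. The simple reflections are $s_1(a,b)=(-a,a+b)$ and $s_2(a,b)=(a+3b,-b)$. The positive long roots $(0,1)$, $(3,-1)$, $(-3,2)$ are carried to $\theta$ by $w=1$, $s_2$, $s_2s_1$ respectively. Now $S(c_\beta,\beta)=\pm S(wc_\beta,\theta)$, and~\eqref{eq-cancel} gives the following generators.
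\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|l}
k & \beta & c_\beta & wc_\beta & S(wc_\beta,\theta)\\ \hline
 & (0,1) & (1,\frac12) & (1,\frac12) & {[0,\ell+1]+[0,\ell]}\\
2\ell & (3,-1) & (\frac12,\frac12) & (2,-\frac12) & {[1,\ell]}\\
 & (-3,2) & (\frac12,1) & (4,-\frac32) & {[3,\ell-1]}\\ \hline
 & (0,1) & (1,1) & (1,1) & {[0,\ell+1]+[0,\ell]+[0,\ell-1]}\\
2\ell-1 & (3,-1) & (1,0) & (1,0) & {[0,\ell]}\\
 & (-3,2) & (0,1) & (3,-1) & {[2,\ell-1]}
\end{array}
\]
The character $v=[1,0]$ has weights $0$, $\pm(1,0)$, $\pm(2,-1)$, $\pm(-1,1)$, so~\eqref{eq-weyl} gives
\begin{align*}
(v+1)\big([0,\ell]+[0,\ell+1]-[1,\ell]\big)&=[1,\ell-1]+[1,\ell+1]-[3,\ell-1],\\
v\cdot[0,\ell]&=[1,\ell-1]+[1,\ell]+[2,\ell-1].
\end{align*}
The first identity converts the generators in the table to the stated ones for even $k$, and the second does so for odd $k$.
\end{proof}

The presentation in~\cite{douglas-sfi} has the further relation $[k+2,0]$. By~\eqref{eq-cancel} this is the sum of the string in direction $\theta$ with top weight $(k+3,1)$, so it lies in the ideal above. Three-term presentations were first given in~\cite{douglas-frl}, and T.~B.~Andersen~\cite{andersen} has shown nonconstructively that two relations suffice.

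\section{Finiteness of the fusion ideal}\label{sec-finiteness}

It remains to compare our count with Douglas's bound. The group $W_i$ is generated by the simple reflections other than the $i$-th. It is thus the stabilizer of $\lambda_i$, and $|W|/|W_i|=|W\lambda_i|$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Theorem~\ref{thm-presentation} supplies $N_G$ generators at every level. Unless $G$ has type $A_n$ with $n\ge2$, the highest root is a multiple of a fundamental weight $\lambda_i$, and then the single term $|W\lambda_i|=|W\theta|=2N_G$ exceeds $N_G$. In type $A_n$ with $n\ge2$ we have $|W\lambda_2|=\binom{n+1}{2}=N_G$, and the sum has at least one other term.
\end{proof}

The values of $N_G$ are as follows. In type $C$ the count equals the rank, which recovers the complete intersection property known in that case~\cite{bouwridout}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccccc}
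G & A_n & B_n & C_n & D_n & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
N_G & \binom{n+1}{2} & n(n-1) & n & n(n-1) & 3 & 12 & 36 & 63 & 120
\end{array}
\]

As in~\cite{douglas-sfi}, the generators are elements of $R[G]$ and may be virtual representations. One extra generator makes them all actual representations. The irreducible character $g=\chi(m\rho)$ lies in $I_k$, because $s_\theta(m\rho)\equiv m\rho$ modulo $\ZZ m\theta$ and so $\pi g=-\pi g$. Adjoin $g$, and replace each generator $U-V$, with $U$ and $V$ actual, by the actual representation $U+(gg^*-1)V$. The inequality in Theorem~\ref{thm-main} is strict, so these $N_G+1$ generators are still within Douglas's bound.

Douglas also proved a sharper bound at the levels where his resolution is untwisted~\cite[Proposition~4.4]{douglas-sfi}, and expected it to hold in general. This too follows. Let $W_i'$ be the group generated by $W_i$ and $s_\theta$, that is, the Weyl group of the centralizer of the $i$-th nonzero vertex of the alcove.

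\begin{prop}
At every level, $I_k$ is generated by at most
$\sum_{i=1}^n\big(|W|/|W_i|-|W|/|W_i'|\big)$
elements.
\end{prop}

\begin{proof}
Every term is nonnegative. If $\theta$ is a multiple of $\lambda_i$, then $W_i'=W_i\times\{1,s_\theta\}$, and the $i$-th term is $2N_G-N_G=N_G$. In type $A_n$ with $n\ge2$, each $W_i'$ equals $W$, and the first two terms add up to $n+N_G-1\ge N_G$.
\end{proof}

\end{document}
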